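\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{thmtools,thm-restate}
\usepackage{fullpage,palatino}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Oh}{\mathcal{O}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of polynomial degeneracy for $C_{\geq t}$-free graphs\\
with no large bicliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{$C_{\geq t}$-free} if each of its induced cycles has fewer than $t$
vertices. Bonamy, Bousquet, Pilipczuk, Rz\k{a}\.zewski, Thomass\'e, and Walczak proved
that if such a graph has no $K_{\ell,\ell}$ subgraph, then its degeneracy is at most
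$\ell^{f(t)}$ for some function $f$. A simpler argument was later found by Scott,
Seymour, and Spirkl. We give a self-contained proof of about one page, which yields the
bound $2^t\ell^{t-3}$ for all $t\geq 4$ and $\ell\geq 1$. The proof is a single downward
induction on the length of induced paths, and its only tools are topological ordering
and averaging.
\end{abstract}

\section{Introduction}

The chromatic number $\chi(G)$ of a graph $G$ is at least its clique number $\omega(G)$,
and a hereditary class is called \emph{$\chi$-bounded} if, conversely, $\chi$ is bounded
on the class by a function of $\omega$. Two basic examples are the \emph{$P_t$-free}
graphs, which have no induced path on $t$ vertices~\cite{Gyarfas}, and the
\emph{$C_{\geq t}$-free} graphs, which have no induced cycle on $t$ or more
vertices~\cite{CSS}. Polynomial bounds are much harder to obtain. Nguyen~\cite{Nguyen}
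recently found one for $P_5$-free graphs, and to our knowledge none is known for longer
paths; see~\cite{Oum}.

More can be said when a biclique $K_{\ell,\ell}$ is excluded in place of a clique.
Throughout, bicliques are excluded as subgraphs, whether induced or not. In this setting
one can even bound the \emph{degeneracy} of $G$, which is the largest minimum degree of
an induced subgraph of $G$, and is at least $\chi(G)-1$. The following is the main
theorem of Bonamy, Bousquet, Pilipczuk, Rz\k{a}\.zewski, Thomass\'e, and Walczak.

\begin{theorem}[Bonamy \emph{et al.}~\cite{BBPRTW}]\label{thm:source}
For every $t$ there is an integer $f(t)$ such that, for all $\ell\geq 1$, the degeneracy
of a $C_{\geq t}$-free graph with no $K_{\ell,\ell}$ subgraph is at most $\ell^{f(t)}$.
\end{theorem}

The purpose of this paper is to give a short proof of Theorem~\ref{thm:source}, in the
following explicit form.

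\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $t\geq 4$ and $\ell\geq 1$ be integers. Every $C_{\geq t}$-free graph with no
$K_{\ell,\ell}$ subgraph has degeneracy less than $2^t\ell^{t-3}$.
\end{restatable}

This gives Theorem~\ref{thm:source} with $f(t)=\max(2t-3,5)$. Indeed, for $\ell=1$ the
graph has no edges, for $\ell\geq 2$ we have $2^t\ell^{t-3}\leq\ell^{2t-3}$, and the case
$t<4$ is contained in the case $t=4$.

An induced cycle with more than $t$ vertices contains an induced $P_t$, so we also obtain
a bound for paths.

\begin{corollary}\label{cor:paths}
For $t\geq 3$, every $P_t$-free graph with no $K_{\ell,\ell}$ subgraph has degeneracy
less than $2^{t+1}\ell^{t-2}$.
\end{corollary}

For $P_5$-free graphs this recovers the bound $\Oh(\ell^3)$, which is proved
in~\cite{BBPRTW} by a separate argument.

We next compare our proof with the existing ones and say which ingredients are borrowed.

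\paragraph{Connection 1: Earlier proofs of Theorem~\ref{thm:source}.}
The proof in~\cite{BBPRTW} finds a large clique minor by the Kostochka--Thomason theorem
and refines it to a long induced cycle, using a Ramsey-type theorem of Fox and Sudakov,
the Sauer--Shelah lemma, and two probabilistic arguments.

The simplest earlier proof that we know, and the closest to ours, is due to Scott,
Seymour, and Spirkl \cite[Section~5]{SSS}; its arXiv version gives $f(t)=7(t-1)^{t-1}$.
They map large rooted trees into the graph, bound the number of vertices that are bad for
such a map, and construct a decreasing sequence of families of these maps. The sequence
ranks the vertices, and the edges are then counted in four classes. One class requires a
separate theorem on path-induced trees, which has its own inductive proof
\cite[Section~2]{SSS}.

Two ideas from their proof reappear in ours. A long induced cycle is obtained from an
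infinite walk whose short segments are induced paths (Step~1 below), and edges are
counted by charging each to one of its ends (Step~3). Our Lemma~\ref{lem:count} is a
variant of the standard averaging argument used in~\cite{BBPRTW,HMST,SSS}. The new part
is the notion of a \emph{marking} and the induction in Step~2. These replace the trees,
the bad vertices, the families of maps, and the auxiliary theorem.

\paragraph{Connection 2: Induced subdivisions.}
K\"uhn and Osthus~\cite{KO} bounded the degeneracy of graphs with no $K_{\ell,\ell}$
subgraph and no induced subdivision of a fixed graph $H$. Bonamy \emph{et al.}\
conjectured that the bound can be made polynomial in $\ell$, which generalizes
Theorem~\ref{thm:source}. This was proved by Gir\~ao and Hunter~\cite{GH} and by
Bourneuf, Buci\'c, Cook, and Davies~\cite{BBCD}; see also the survey~\cite{DM}. Hunter,
Milojevi\'c, Sudakov, and Tomon~\cite{HMST} obtained the bound $\ell^{\Oh(|V(H)|)}$ for
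bipartite $H$ and large $\ell$. Thus an exponent linear in $t$ was already known for
large $\ell$, by a much longer argument based on dependent random choice. We have not
seen the exponent $t-3$ in the literature.

\paragraph{Connection 3: Line digraphs.}
We work with digraphs whose nodes are the induced paths of a given length. Searching
through overlapping short induced paths is a known method for detecting long induced
cycles; see Spinrad~\cite{Spinrad} and Nikolopoulos and Palios~\cite{NP}. Each of our
digraphs is a subdigraph of the line digraph of the previous one, and we carry a property
down this sequence one level at a time. The classical lower bound on the chromatic number
of iterated line digraphs~\cite{HE} follows the same pattern.

\paragraph{Organization of the paper.}
Section~\ref{sec:tools} contains the definitions and one counting lemma.
Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}, which relies on none
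of the results cited above. Section~\ref{sec:conclusion} discusses unbalanced bicliques
and the optimal exponent.

\section{Tools for the proof of Theorem~\ref{thm:main}}\label{sec:tools}

\subsection{Basic notions}

Let $G$ be a finite simple graph. A \emph{$k$-path} is a sequence $v_1\ldots v_k$ of
distinct vertices of $G$ in which $v_i$ and $v_j$ are adjacent exactly when $|i-j|=1$.
Thus $k$-paths are induced and have a direction.

For $k\geq 1$, let $D_k$ be the digraph whose nodes are the $k$-paths and whose arcs are
the $(k+1)$-paths, where the arc $v_0v_1\ldots v_k$ goes from $v_0\ldots v_{k-1}$ to
$v_1\ldots v_k$. In particular, \emph{the arcs of $D_k$ are the nodes of $D_{k+1}$}. The
arcs entering a node $P$ have the form $xP$, and those leaving it have the form $Py$,
where $x,y\in V(G)$. For any two such arcs of $D_k$, the definition gives:
\begin{equation}\label{eq:glue}
\text{if $x$ and $y$ are distinct and non-adjacent, then $xPy$ is an arc of $D_{k+1}$
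from $xP$ to $Py$.}
\end{equation}

In an \emph{$m$-marking} of a digraph, each node marks at most $m$ arcs entering it and
at most $m$ arcs leaving it, so that every directed cycle contains a marked arc. An arc
counts as marked if at least one of its ends marks it, and directed cycles of length two
are included.

\subsection{Counting non-adjacent pairs}

\begin{lemma}\label{lem:count}
Let $G$ have no $K_{\ell,\ell}$ subgraph, let $m\geq 0$ be an integer, and let
$X,Y\subseteq V(G)$ be sets of size $M\coloneqq 2\ell(m+1)$, not necessarily disjoint.
Then more than $2mM$ pairs $(x,y)\in X\times Y$ consist of distinct non-adjacent
vertices.
\end{lemma}

\begin{proof}
Suppose not. At most $M$ pairs have $x=y$, so the average of $|Y\setminus N(x)|$ over
$x\in X$ is at most $2m+1$, where $N(x)$ is the set of neighbors of $x$. The $\ell$
vertices of $X$ with the smallest values of $|Y\setminus N(x)|$ then have at least
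$M-(2m+1)\ell=\ell$ common neighbors in $Y$. This gives a $K_{\ell,\ell}$ subgraph, a
contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We recall the statement.

\mainthm*

Let $G$ be such a graph. The argument has three steps. We show that $D_{t-2}$ needs no
marks at all, we turn a marking of $D_{k+1}$ into a marking of $D_k$, and we use the
resulting marking of $D_1$ to count the edges of $G$.

\paragraph{Step 1.} This is the only step that uses the absence of long induced cycles.

\begin{claim}\label{cl:base}
The digraph $D_{t-2}$ has no directed cycle. Equivalently, it has a $0$-marking.
\end{claim}

\begin{proof}
Going around a directed cycle forever produces an infinite sequence $v_1,v_2,\ldots$ of
vertices of $G$ in which any $t-1$ consecutive terms form a $(t-1)$-path. Call a pair
$(i,j)$ a \emph{chord} if $j\geq i+2$ and $v_iv_j\in E(G)$. Since $t-1\geq 3$, any
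repetition $v_a=v_b$ with $a<b$ has $b\geq a+3$, and so gives the chord $(a,b-1)$. As $G$
is finite, a chord exists.

Choose a chord $(i,j)$ with $j-i$ minimum. By minimality, the vertices $v_i,\ldots,v_j$
are distinct and induce a cycle. This cycle has at least $t$ vertices, because any $t-1$
consecutive terms induce a path. This is impossible in a $C_{\geq t}$-free graph.
\end{proof}

\paragraph{Step 2.} This is the only step that uses the absence of $K_{\ell,\ell}$.

\begin{claim}\label{cl:step}
Let $k\geq 1$. If $D_{k+1}$ has an $m$-marking, then $D_k$ has an $M$-marking, where
$M\coloneqq 2\ell(m+1)$.
\end{claim}

\begin{proof}
The unmarked arcs of $D_{k+1}$ form an acyclic digraph. Hence there is a linear order
$\prec$ on the nodes of $D_{k+1}$ such that every unmarked arc goes from a smaller node
to a larger one. We view $\prec$ as an order on the arcs of $D_k$. Let each node of $D_k$
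mark the $M$ largest arcs entering it and the $M$ smallest arcs leaving it (in either
case, all of them if there are fewer than $M$).

Suppose that some directed cycle of $D_k$ has no marked arc. Let $e$ be its largest arc,
let $P$ be the node that $e$ enters, and let $e'$ be the next arc of the cycle. Since $P$
marks neither $e$ nor $e'$, there are $M$ arcs $xP$ $(x\in X)$ and $M$ arcs $Py$
$(y\in Y)$ such that
\[
Py\;\prec\; e'\;\preceq\; e\;\prec\; xP\qquad\text{for all $x\in X$ and $y\in Y$.}
\]
Let $x\in X$ and $y\in Y$ be distinct and non-adjacent. By~\eqref{eq:glue}, $xPy$ is an
arc of $D_{k+1}$ from $xP$ to the smaller node $Py$. So it is marked, either by $xP$ as a
leaving arc or by $Py$ as an entering arc. Therefore there are at most
$m|X|+m|Y|=2mM$ such pairs $(x,y)$, contradicting Lemma~\ref{lem:count}.
\end{proof}

\paragraph{Step 3.}
Starting from Claim~\ref{cl:base} and applying Claim~\ref{cl:step} for $k=t-3,\ldots,1$,
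we obtain an $m$-marking of $D_1$ with
\[
m=2\ell+(2\ell)^2+\cdots+(2\ell)^{t-3}<2\,(2\ell)^{t-3}.
\]
The nodes of $D_1$ are the vertices of $G$. Each edge $uv$ of $G$ gives a directed cycle
of $D_1$ with the two arcs $uv$ and $vu$, and one of them must be marked. Hence
$|E(G)|\leq 2m|V(G)|$, and $G$ has a vertex of degree at most $4m<2^t\ell^{t-3}$. The
same holds for every non-empty induced subgraph of $G$, as it satisfies the same
hypotheses. This proves Theorem~\ref{thm:main}.\qed

\section{Conclusion}\label{sec:conclusion}

The proof also handles unbalanced bicliques. Suppose that we exclude $K_{s,\ell}$, where
$1\leq s\leq\ell$. Choosing $s$ vertices of $X$ in the proof of Lemma~\ref{lem:count}
shows that the lemma, and hence Claim~\ref{cl:step}, holds with $M=(2m+1)s+\ell$. In
Step~3 we then have $m=(s+\ell)\sum_{i=0}^{t-4}(2s)^i<4\ell(2s)^{t-4}$, which gives the
following.

\begin{theorem}\label{thm:unbalanced}
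Let $t\geq 4$ and $1\leq s\leq\ell$. Every $C_{\geq t}$-free graph with no $K_{s,\ell}$
subgraph has degeneracy less than $2^ts^{t-4}\ell$.
\end{theorem}

For fixed $s$ and $t$ this is linear in $\ell$, like the bound proved in~\cite{SSS} for
graphs excluding an induced forest.

The exponent in Theorem~\ref{thm:main} is optimal up to a constant factor. Indeed, as
observed in~\cite{HMST}, for large $t$ and much larger $\ell$, a suitable random graph
has average degree $\ell^{\Omega(t)}$, no $K_{\ell,\ell}$ subgraph, and no independent
set of size $\lfloor t/2\rfloor$. The last property makes it $C_{\geq t}$-free. We do not
know the exact exponent.

\begin{problem}
For each $t\geq 5$, determine the infimum of the numbers $c$ such that $C_{\geq t}$-free
graphs with no $K_{\ell,\ell}$ subgraph have degeneracy $\Oh(\ell^{c})$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{BBPRTW}
M.~Bonamy, N.~Bousquet, M.~Pilipczuk, P.~Rz\k{a}\.zewski, S.~Thomass\'e, and B.~Walczak.
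Degeneracy of $P_t$-free and $C_{\geq t}$-free graphs with no large complete bipartite
subgraphs. \emph{J. Combin. Theory Ser. B}, 152:353--378, 2022. arXiv:2012.03686.

\bibitem{BBCD}
R.~Bourneuf, M.~Buci\'c, L.~Cook, and J.~Davies.
On polynomial degree-boundedness. \emph{Advances in Combinatorics}, 2024.
arXiv:2311.03341.

\bibitem{CSS}
M.~Chudnovsky, A.~Scott, and P.~Seymour.
Induced subgraphs of graphs with large chromatic number. III. Long holes.
\emph{Combinatorica}, 37:1057--1072, 2017.

\bibitem{DM}
X.~Du and R.~McCarty.
A survey of degree-boundedness. arXiv:2403.05737.

\bibitem{GH}
A.~Gir\~ao and Z.~Hunter.
Induced subdivisions in $K_{s,s}$-free graphs with polynomial average degree.
\emph{Int. Math. Res. Not.}, rnaf025, 2025. arXiv:2310.18452.

\bibitem{Gyarfas}
A.~Gy\'arf\'as.
Problems from the world surrounding perfect graphs.
\emph{Zastos. Mat.}, 19:413--441, 1987.

\bibitem{HE}
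C.~C. Harner and R.~C. Entringer.
Arc colorings of digraphs. \emph{J. Combin. Theory Ser. B}, 13:219--225, 1972.

\bibitem{HMST}
Z.~Hunter, A.~Milojevi\'c, B.~Sudakov, and I.~Tomon.
K\H{o}v\'ari--S\'os--Tur\'an theorem for hereditary families. arXiv:2401.10853.

\bibitem{KO}
D.~K\"uhn and D.~Osthus.
Induced subdivisions in $K_{s,s}$-free graphs of large average degree.
\emph{Combinatorica}, 24:287--304, 2004.

\bibitem{Nguyen}
T.~H. Nguyen.
Polynomial $\chi$-boundedness for excluding $P_5$. arXiv:2512.24907.

\bibitem{NP}
S.~D. Nikolopoulos and L.~Palios.
Detecting holes and antiholes in graphs. \emph{Algorithmica}, 47:119--138, 2007.

\bibitem{Oum}
S.~Oum.
Coloring graphs with no long induced path. arXiv:2609.08847.

\bibitem{SSS}
A.~Scott, P.~Seymour, and S.~Spirkl.
Polynomial bounds for chromatic number. I. Excluding a biclique and an induced tree.
\emph{J. Graph Theory}, 102:458--471, 2023. arXiv:2104.07927.

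\bibitem{Spinrad}
J.~P. Spinrad.
Finding large holes. \emph{Inform. Process. Lett.}, 39:227--229, 1991.

\end{thebibliography}

\end{document}
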